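# Extensions of algebraic quantum groups and their duals

Claude

*Autonomous unpublished manuscript*

**Abstract**

Delvaux, Van Daele and Wang proved that the dual of a bicrossproduct $A\#B$ of algebraic quantum groups is a bicrossproduct of the duals. A bicrossproduct is a special kind of extension $B\to H\to A$: it is cleft and both of its cocycles are trivial. We remove these restrictions.

For an arbitrary extension of regular multiplier Hopf algebras, we show that $H$ has integrals if and only if $A$ and $B$ have integrals, and that $\widehat A\to\widehat H\to\widehat B$ is then again an extension. No splitting, flatness or positivity is assumed. We also show that every normal closed quantum subgroup of an algebraic quantum group determines such an extension. This gives an order reversing bijection between the normal closed quantum subgroups of $H$ and those of $\widehat H$.

The duality of bicrossproducts, with or without cocycles, is obtained as a special case. Examples show that extensions need not be cleft and that neither of the two exactness conditions can be omitted.

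## 0. Introduction

Let $(A,B)$ be a matched pair of regular multiplier Hopf algebras. If $A$ and $B$ have integrals, that is, if they are *algebraic quantum groups*, then so is their bicrossproduct $AB$ [De-VD-W1]. The main result of [De-VD-W2], Theorem 3.7, identifies the dual of $AB$ with a bicrossproduct of $\widehat A$ and $\widehat B$. Its proof depends on the decomposition $AB\cong A\otimes B$ and on the fact that both factors are subalgebras of $M(AB)$.

Many quantum groups are built from two pieces without having such a decomposition. An example is $SL_2$, built from its center and $PSL_2$. We therefore start from an *extension* $B\to H\to A$. This consists of an inclusion $B\subseteq M(H)$ and a surjection $\pi:H\to A$ such that $\ker\pi$ is generated by the augmentation ideal of $B$ and $M(B)$ is the algebra of coinvariants of $\pi$ (Definition 1.2).

**Main Theorem.** *Let $B\to H\to A$ be any extension of regular multiplier Hopf algebras.*

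*i) $H$ has integrals if and only if $A$ and $B$ have integrals.*

*ii) In that case the transposed maps form an extension $\widehat A\to\widehat H\to\widehat B$, whose dual is the original extension.*

*iii) If moreover the extension is cleft, then so is its dual. There are then decompositions $H\cong A\otimes B$ and $\widehat H\cong\widehat A\otimes\widehat B$ for which the duality is the tensor product pairing.*

The closest earlier results come from two theories.

For Hopf algebras, our notion of extension is that of Andruskiewitsch and Devoto [An-D]. Integrals on cleft extensions were studied in [B-\*], and Andruskiewitsch and Cuadra proved i) for faithfully coflat extensions (Theorem 2.10 of [An-C]). That theory rests on the local finiteness of comodules and on Sullivan's theorem that Hopf subalgebras inherit integrals [S]. Neither is available here. In fact, Sullivan's theorem is false for inclusions $B\subseteq M(H)$, see Example 4.6.

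For locally compact quantum groups, Vaes and Vainerman proved the analogues of ii) and of the self-duality of cleftness [V-V1]. They also obtained the correspondence with normal subgroups (Theorem 2.11 of [V-V2]). Their work is the model for our Sections 3 and 4. However, it requires positive integrals, and it produces von Neumann algebras rather than multiplier Hopf algebras.

To our knowledge, for general algebraic quantum groups only the bicrossproduct case was known.

*Content of the paper*

In *Section* 1 we define extensions and check that bicrossproducts are examples. We then construct the quotient by a normal closed quantum subgroup (Theorem 1.5).

In *Section* 2 we prove i), see Theorem 2.5. The difficult direction is from $H$ to $A$ and $B$. Exactness is used to produce one operator of finite rank on $B$, and the integral is then obtained as a trace. We also relate the modular data of $A$, $B$ and $H$.

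In *Section* 3 we prove ii), see Theorem 3.2. In *Section* 4 we prove iii), see Theorem 4.2, and we give examples. *Section* 5 has some concluding remarks.

*Notations, conventions and basic references*

We work over $\mathbb C$. We write $V'$ for the linear dual of $V$ and $\iota$ for identity maps. A product of subspaces means the linear span of the products.

All multiplier Hopf algebras are *regular*. So the four maps that send $x\otimes y$ to
$$\Delta(x)(1\otimes y),\qquad(1\otimes y)\Delta(x),\qquad\Delta(x)(y\otimes1),\qquad(y\otimes1)\Delta(x)$$
are bijections of $H\otimes H$. The antipode $S$ is bijective and $H$ has two-sided local units; see [VD1] and [VD4]. We put $H^+=\ker\varepsilon$. We use leg numbering, and the Sweedler notation without summation sign.

A *morphism* is a homomorphism $f:B\to M(H)$ with $f(B)H=Hf(B)=H$ and $\Delta f=(f\otimes f)\Delta$. It extends to $M(B)$ and it preserves counits and antipodes. We call it surjective if $f(B)=H$. If it is injective, so is its extension, and we write $M(B)\subseteq M(H)$.

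For $\omega\in H'$ and $x\in H$ we have multipliers
$$\omega\triangleright x=(\iota\otimes\omega)\Delta(x),\qquad x\triangleleft\omega=(\omega\otimes\iota)\Delta(x).$$
We call $\omega$ *reduced* if $\omega=\omega(e\,\cdot\,)=\omega(\,\cdot\,e)$ for some $e\in H$. Then both multipliers lie in $H$. A reduced functional extends to $M(H)$ by $\omega(m)=\omega(me)$, and it can be applied to one leg of a multiplier of a tensor product. The reduced functionals separate the points of $M(H)$. They form an algebra, with $(\omega\omega')(m)=(\omega\otimes\omega')\Delta(m)$ for $m\in M(H)$.

Let $H$ be an algebraic quantum group with left integral $\varphi$ and right integral $\psi$. We use the following known results.

**(D1)** [VD2] The integrals are faithful, and
$$\varphi(y\,\cdot\,)\triangleright x=S(y_{(1)})\,\varphi(y_{(2)}x).\tag{0.1}$$
The dual $\widehat H$ consists of the functionals $\varphi(y\,\cdot\,)$ with $y\in H$, or equivalently of the functionals $\psi(y\,\cdot\,)$. These are reduced. The dual is an algebraic quantum group with counit $k\mapsto k(1)$ and antipode $k\mapsto k\circ S$, and its own dual is $H$. We have $\widehat H\triangleright H=H=H\triangleleft\widehat H$.

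**(D2)** [K, Sections 2 and 3] The algebra $M(\widehat H)$ is the space of all $\omega\in H'$ such that $\omega\triangleright H\subseteq H$ and $H\triangleleft\omega\subseteq H$. It contains $\xi(\,\cdot\,y)$ for all $\xi\in H'$ and $y\in H$. Its product and coproduct satisfy
$$(\omega\omega')(x)=\omega(\omega'\triangleright x)=\omega'(x\triangleleft\omega),\qquad\Delta(\omega)(x\otimes y)=\omega(xy).$$
By biduality, $M(H)$ has the same description as a space of functionals on $\widehat H$.

**(D3)** [VD4] The pairing is an invertible element $W_H\in M(\widehat H\otimes H)$, so that $(\iota\otimes k)W_H=k$ for $k\in\widehat H$. It satisfies
$$(\iota\otimes\Delta)W_H=(W_H)_{12}(W_H)_{13},\qquad(\Delta\otimes\iota)W_H=(W_H)_{13}(W_H)_{23}.$$
Let $\widehat H\otimes H$ act on $H\otimes H$ by $\triangleright$ in the first factor and by left multiplication in the second. Then $W_H\cdot(h\otimes x)=\Delta(h)(1\otimes x)$.

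## 1. Extensions, coinvariants and normal quantum subgroups

We begin with the multiplier version of a familiar property of Hopf algebras.

**1.1 Lemma** Let $V$ be a non-zero left ideal of a regular multiplier Hopf algebra $H$. If $\Delta(V)(H\otimes1)\subseteq H\otimes V$ or $\Delta(V)(1\otimes H)\subseteq V\otimes H$, then $V=H$.

**Proof**: Consider the first case and take $v\in V$ and $x\in H$. Then $\varepsilon(v)S(x)=S(v_{(1)}x)v_{(2)}\in V$. Also $vx=(\iota\otimes\varepsilon)(\Delta(v)(x\otimes1))$, so $\varepsilon$ does not vanish on $V$. Hence $V=H$. For the second case, use the opposite coproduct. $\square$

The inclusions in the lemma can be tested by applying a separating family of functionals to one leg.

Let $\pi:H\to A$ be a surjective morphism. Put $\lambda=(\pi\otimes\iota)\Delta$ and $\rho=(\iota\otimes\pi)\Delta$. The algebras of coinvariants are
$$L_\pi=\{m\in M(H)\mid\lambda(m)=1\otimes m\},\qquad R_\pi=\{m\in M(H)\mid\rho(m)=m\otimes1\}.$$
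The antipode interchanges them, and $\pi(m)=\varepsilon(m)1$ on both. We call $\pi$ *normal* if $L_\pi=R_\pi$.

**1.2 Definition** An *extension* $B\to H\to A$ of regular multiplier Hopf algebras consists of an injective morphism $B\to M(H)$ and a surjective morphism $\pi:H\to A$ such that
$$\text{(E1)}\quad\ker\pi=HB^+,\qquad\qquad\text{(E2)}\quad M(B)=L_\pi.$$

Applying the antipode, we see that (E1) is equivalent with $\ker\pi=B^+H$, and (E2) with $M(B)=R_\pi$. In particular, $\pi$ is normal.

**1.3 Proposition** The bicrossproduct $H=AB$ of a matched pair of regular multiplier Hopf algebras is an extension $B\to H\to A$, with $\pi(ab)=\varepsilon(b)a$.

**Proof**: We recall the following facts from [De-VD-W1]. Multiplication gives bijections from $A\otimes B$ and from $B\otimes A$ onto $H$. The counit of $B$ is invariant under the action of $A$. The coproduct is
$$\Delta_\#(ab)=(a_{(1)}\otimes1)\Gamma(a_{(2)})\Delta_B(b),$$
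where the coaction satisfies $(\varepsilon\otimes\iota)\Gamma=\iota$.

It follows that $\pi$ is a homomorphism and that $\lambda(ab)=\Delta_A(a)(1\otimes b)$. So both maps are morphisms, $\ker\pi=AB^+=HB^+$ and $M(B)\subseteq L_\pi$.

Now take $m\in L_\pi$ and $b\in B$. Let $\eta:H\to B$ be the map $\varepsilon\otimes\iota$ on $A\otimes B$. The map $a\mapsto\eta(abm)$ vanishes on $A^+A=A^+$. Hence $\eta(abm)=\varepsilon(a)b'$ for a fixed $b'\in B$.

For $a'\in A$ and $h\in H$, we recover $a'h$ by multiplying the two legs of $(\iota\otimes\eta)((a'\otimes1)\lambda(h))$. For $h=abm$ this gives
$$a'abm=a'a_{(1)}\,\eta(a_{(2)}bm)=a'ab'.$$
So $bm=b'\in B$. The same argument with $H=BA$ gives $mb\in B$. Therefore $m\in M(B)$. $\square$

*The case where $A$ has integrals*

Let $\pi:H\to A$ be a surjective morphism and assume that $A$ has integrals. Define maps from $H$ to $M(H)$ by
$$E=(\psi_A\otimes\iota)\lambda,\qquad F=(\iota\otimes\varphi_A)\rho.$$
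For groups, these maps integrate over the cosets of a subgroup.

**1.4 Lemma** i) $E$ is an $L_\pi$-bimodule map from $H$ to $L_\pi$, and $E(H)H=HE(H)=H$.

ii) For $h,x\in H$ we have $\Delta(E(h))(1\otimes x)=(E\otimes\iota)(\Delta(h)(1\otimes x))$. The same holds with $1\otimes x$ on the left.

iii) Let $C$ be a multiplier Hopf algebra and let $Z\in M(C\otimes H)$ satisfy $(\iota\otimes\lambda)Z=Z_{13}$. Then $\iota\otimes E$ commutes with left and right multiplication by $Z$.

The mirror statements hold for $F$, $\rho$ and $R_\pi$.

**Proof**: Right invariance gives
$$\lambda(E(h))=(\psi_A\otimes\iota\otimes\iota)(\Delta\otimes\iota)\lambda(h)=1\otimes E(h).$$
For $z\in C\otimes H$ we have $(\iota\otimes\lambda)(Zz)=Z_{13}(\iota\otimes\lambda)(z)$, and similarly for $zZ$. Applying $\psi_A$ to the middle leg gives iii). With $C=\mathbb C$ we get the bimodule property.

The rest of i) follows from $\lambda(H)(1\otimes H)=(1\otimes H)\lambda(H)=A\otimes H$. Statement ii) follows from coassociativity. $\square$

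**1.5 Theorem** Let $\pi:H\to A$ be a normal surjective morphism and assume that $A$ has integrals. Then there is exactly one regular multiplier Hopf algebra $B\subseteq M(H)$ such that $B\to H\to A$ is an extension. It is $B=E(H)=F(H)$.

**Proof**: i) By Lemma 1.4, $E(H)$ and $F(H)$ are ideals of $L_\pi=R_\pi$, and
$$E(H)=E(HF(H))=E(H)F(H)=F(E(H)H)=F(H).$$
Call this ideal $B$. Since $BH=HB=H$, its product is non-degenerate.

By Lemma 1.4.ii we have $\Delta(B)(1\otimes H)=B\otimes H$. For $b\in B$ we have $(\iota\otimes\rho)\Delta(b)=\Delta(b)\otimes1$, because $b\in R_\pi$. Lemma 1.4.iii for $F$ then gives
$$(\iota\otimes F)(\Delta(b)(1\otimes x))=\Delta(b)(1\otimes F(x))\qquad(x\in H).$$
Hence $\Delta(B)(1\otimes B)=B\otimes B$.

Suppose that $\sum\Delta(b_i)(1\otimes b_i')=0$. Multiply by $\Delta(x)$ on the left and by $1\otimes y$ on the right, where $x,y\in H$. We get $\sum xb_i\otimes b_i'y=0$ for all $x,y$, and so $\sum b_i\otimes b_i'=0$.

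Thus the first of the four canonical maps is a bijection of $B\otimes B$. For the other three, reverse the product or the coproduct, or both. Coassociativity is inherited from $H$. So $B$ is a regular multiplier Hopf algebra and its inclusion is a morphism.

ii) As $B$ is an ideal of $L_\pi$, we have $L_\pi\subseteq M(B)$. The non-degenerate homomorphisms $\lambda$ and $m\mapsto1\otimes m$ agree on $B$, hence on $M(B)$. This proves (E2), and also $B^+H\subseteq\ker\pi$.

Let $h\in\ker\pi$. For $u,v\in H$ we have $\varepsilon(E(hu))=\psi_A(\pi(hu))=0$, so that $E(hu)v\in B^+H$. The elements $\lambda(u)(1\otimes v)$ span $A\otimes H$. Therefore
$$(\psi_A\otimes\iota)(\lambda(h)(a\otimes y))\in B^+H\qquad(a\in A,\ y\in H).$$
Choose $y$ with $hy=h$ and write $\lambda(h)(1\otimes y)=\sum a_i\otimes h_i$. By faithfulness there is $a\in A$ with $\psi_A(a_ia)=\varepsilon(a_i)$ for all $i$. The element above is then $\sum\varepsilon(a_i)h_i=h$. This proves (E1).

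iii) Let $B_1\to H\to A$ be any extension with the same map $\pi$. Then $B=E(HB_1)=BB_1\subseteq B_1$, because $B\subseteq L_\pi=M(B_1)$. So $B$ is a non-zero ideal of $B_1$.

The elements of $\Delta(B)(1\otimes B_1)$ lie in $B_1\otimes B_1$, and right multiplication by $1\otimes H$ takes them into $B\otimes H$. Hence they lie in $B\otimes B_1$. By Lemma 1.1 we get $B=B_1$. $\square$

## 2. Integrals on an extension (and related objects)

Throughout this section, $B\to H\to A$ is an extension. One implication is now easy. It is the analogue of Weil's formula for the Haar measure.

**2.1 Proposition** If $A$ and $B$ have integrals, then $\psi_H=\psi_B\circ E$ is a right integral on $H$ and $\varphi_H=\varphi_B\circ F$ is a left integral.

**Proof**: By Theorem 1.5 we have $E(H)=B$. So $\psi_H$ is defined and non-zero. For $h,x\in H$ and $b\in B$, Lemma 1.4.ii gives
$$(\psi_H\otimes\iota)(\Delta(h)(1\otimes bx))=(\psi_B\otimes\iota)(\Delta(E(h))(1\otimes b))\,x=\psi_H(h)\,bx.$$
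As $BH=H$, this proves right invariance. The proof for $\varphi_H$ is symmetric. $\square$

*Integrals from operators of finite rank*

For the converse we need two results that do not involve extensions. The last step in the first proof is a classical argument of Flanders [F].

**2.2 Lemma** Let $\beta:U\times U\to Z$ be a bilinear map of complex vector spaces. Assume that the form $\xi\circ\beta$ has finite rank for every $\xi\in Z'$. Then $\beta(U_1,U_2)=0$ for some subspaces $U_1,U_2$ of finite codimension in $U$.

**Proof**: Suppose that the ranks are unbounded. For every $n$ there are then vectors $u_i,v_j$ such that
$$P_n(\xi)=\det\big(\xi\beta(u_i,v_j)\big)_{1\le i,j\le n}$$
is not identically zero. Fix a basis of $Z$. Each $P_n$ is a polynomial in finitely many of the values of $\xi$ on this basis. Altogether, only countably many variables and coefficients occur.

Give these variables complex values that are algebraically independent over the countable field generated by the coefficients. We get a functional $\xi$ with $P_n(\xi)\ne0$ for all $n$. This contradicts the assumption.

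So there is a form $\xi_0\beta$ of maximal rank $n$. Let $U_1$ and $U_2$ be its left and right kernels, and choose $u_i,v_j$ with $\xi_0\beta(u_i,v_j)=\delta_{ij}$ for $1\le i,j\le n$. Take $u_0\in U_1$, $v_0\in U_2$ and $\xi\in Z'$. By maximality,
$$\det\big((\xi_0+t\xi)\beta(u_i,v_j)\big)_{0\le i,j\le n}=0$$
for all $t\in\mathbb C$. The coefficient of $t$ is $\xi\beta(u_0,v_0)$. Hence $\beta(u_0,v_0)=0$. $\square$

It is well known that the integral of a finite-dimensional Hopf algebra can be written as a trace involving $S^2$; see [R] and [VD3]. We adapt this idea.

**2.3 Proposition** Let $q$ be a non-zero reduced functional on a regular multiplier Hopf algebra $B$. Assume that $b(q\triangleright B)$ is finite-dimensional for one non-zero $b\in B$. Then this holds for all $b\in B$, and $B$ has integrals.

**Proof**: For a linear map $D:B\to B$, write $bD$ for the map $x\mapsto bD(x)$. Call $D$ *admissible* if $bD$ has finite rank for some $b\ne0$ and
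$$\Delta(D(x))(S^2(y)\otimes1)=(S^2\otimes D)(\Delta(x)(y\otimes1))\qquad(x,y\in B).\tag{2.1}$$
The map $D_0(x)=S^2(q\triangleright x)$ is admissible. It is non-zero because $\varepsilon\circ D_0=q$.

i) Let $D$ be admissible. We claim that $bD$ has finite rank for all $b$, and that $\phi_D(b)=\operatorname{Tr}(bD)$ is left invariant.

Let $V$ be the non-zero left ideal of elements $b$ for which $bD$ has finite rank. Take $b\in V$ and write $bD(x)=\sum_jf_j(x)v_j$, so that $\phi_D(b)=\sum_jf_j(v_j)$. By (2.1),
$$\Delta(D(x_{(2)}))(S(x_{(1)})y\otimes1)=S^2(x_{(2)})S(x_{(1)})y\otimes D(x_{(3)})=y\otimes D(x).$$
Here $S(x_{(1)})y\otimes x_{(2)}$ belongs to $B\otimes B$. Multiplying by $\Delta(b)$, we get
$$\Delta(b)(y\otimes D(x))=\sum_jf_j(x_{(2)})\,\Delta(v_j)(S(x_{(1)})y\otimes1).$$
For $z\in B$ and $\omega\in B'$ put $b'=(\omega(z\,\cdot\,)\otimes\iota)(\Delta(b)(y\otimes1))$. Then
$$b'D(x)=\sum_j\omega\big(zv_{j(1)}S(x_{(1)})y\big)\,f_j(x_{(2)})\,v_{j(2)}.$$
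Since $(z\otimes1)\Delta(v_j)\in B\otimes B$, this map has finite rank. Its trace is
$$\phi_D(b')=\sum_j\omega\big(zv_{j(1)}S(v_{j(2)})y\big)f_j(v_{j(3)})=\omega(zy)\,\phi_D(b).$$
The functionals $\omega(z\,\cdot\,)$ separate points. So $\Delta(b)(y\otimes1)\in B\otimes V$, and $V=B$ by Lemma 1.1. The last formula gives $(\iota\otimes\phi_D)(\Delta(b)(y\otimes1))=\phi_D(b)y$.

This proves the claim, and with it the first assertion. It remains to find an admissible $D$ with $\phi_D\neq0$.

ii) Let $\omega$ be reduced, with $\omega=\omega(e\,\cdot\,)$. The map $D_\omega(x)=\omega\triangleright D_0(x)$ satisfies (2.1) by coassociativity. Given $b$, write $b\otimes e=\sum(1\otimes y_i)\Delta(b_i)$. Then
$$bD_\omega(x)=\sum\omega(y_i\,\cdot\,)\triangleright(b_iD_0(x)).$$
This has finite rank by i). So $D_\omega$ is admissible.

iii) Let $\mathcal H$ be the span of the operators $x\mapsto b(\omega\triangleright x)$, with $b\in B$ and $\omega$ reduced. It is an algebra, because
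$$b\,(\omega\triangleright(b'x))=bb'_{(1)}\,\big(\omega(b'_{(2)}\,\cdot\,)\triangleright x\big)$$
and the reduced functionals form an algebra. An $\mathcal H$-submodule of $B$ is a left ideal (take $\omega=\varepsilon$), and it is stable under the maps $x\mapsto\omega\triangleright x$ (use local units). By Lemma 1.1, the module $B$ is simple.

Let $P$ be an endomorphism of this module. It commutes with left multiplications, and hence also with the maps $x\mapsto\omega\triangleright x$. The functional $\varepsilon P$ vanishes on $B^+B=B^+$, so $\varepsilon P=t\varepsilon$ for a scalar $t$. Then
$$\omega(Px)=\varepsilon(P(\omega\triangleright x))=t\,\omega(x)$$
for all reduced $\omega$. Thus $P=t\iota$.

Choose $b$ with $bD_0\ne0$. Write $bD_0=\sum_jf_j(\,\cdot\,)v_j$ with the $v_j$ linearly independent and $f_1(x_1)=1$ for some $x_1$. By Jacobson's density theorem there is $T\in\mathcal H$ with $Tv_1=x_1$ and $Tv_j=0$ for $j\ne1$. Then $\operatorname{Tr}(T\circ bD_0)=1$.

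The map $x\mapsto T(bx)$ belongs to $\mathcal H$. So $T\circ bD_0$ is a sum of maps of the form $b'D_\omega$, and some $\phi_{D_\omega}$ is non-zero. It is a left integral. $\square$

*The case where $H$ has integrals*

Assume that $H$ has integrals. An element $k\in\widehat H$ is defined on $M(H)$, and we denote its restriction to $B$ by $\bar k$.

Because $BH=HB=H$, local units for elements of $H$ can be found in $B$. So $\bar k$ is reduced, and its extension to $M(B)$ agrees with $k$. The map $k\mapsto\bar k$ is multiplicative. Its range $Q$ separates the points of $B$ and is stable under $q\mapsto q(b\,\cdot\,)$ and $q\mapsto q(\,\cdot\,b)$ for $b\in B$.

We record two formulas. If $f$ is reduced on $A$, then $f\pi$ is reduced on $H$ and $((f\pi)k)(m)=(f\otimes k)\lambda(m)$ for $m\in M(H)$. In particular,
$$\overline{(f\pi)k}=f(1)\,\bar k.\tag{2.2}$$
Next, for $k,k_0\in\widehat H$ and $x,y\in H$, (D2) gives
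$$\big((1\otimes k)\Delta(k_0)\big)(x\otimes y)=k_0(x(y\triangleleft k)).\tag{2.3}$$
This remains true for $x,y\in M(H)$, since neither side changes if we replace $x$ by $ex$ and $y$ by $ye$ for a suitable local unit $e$.

**2.4 Proposition** If $H$ has integrals, then $B$ has integrals and $Q=\widehat B$.

**Proof**: i) Fix a non-zero $p=\bar k_0$ in $Q$ and let $\xi\in Q'$. By (D2) there is $m\in M(H)$ such that
$$k(m)=\xi\big(\overline{kk_0}\big)=\xi(\bar kp)\qquad(k\in\widehat H).$$
This value depends only on $\bar k$. So (2.2) gives $(f\otimes k)\lambda(m)=f(1)k(m)$ for all $k$ and all reduced $f$ on $A$. Hence $m\in L_\pi$, and $m\in M(B)$ by (E2).

ii) Fix a non-zero $b\in B$ and define $\beta:Q\times Q\to Q$, using the product of $Q$, by
$$\beta(q,q')=q(b\,\cdot\,)\;q'(b\,\cdot\,)\;p.$$
With $\xi$ and $m$ as above, we have $\xi\beta(q,q')=(q\otimes q')((b\otimes b)\Delta(m))$. This form has finite rank, because $m\in M(B)$ implies $(b\otimes b)\Delta(m)\in B\otimes B$.

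Take $U_1$ and $U_2$ as in Lemma 2.2. If $q'(b\,\cdot\,)p\neq0$ for some $q'\in U_2$, let $q_0$ be this element. Otherwise let $q_0=p$. In both cases $q_0\ne0$, and $q(b\,\cdot\,)q_0=0$ for all $q$ in a subspace of finite codimension of $Q$. Now
$$(q(b\,\cdot\,)q_0)(x)=q(b(q_0\triangleright x))$$
and $Q$ separates points. It follows that $b(q_0\triangleright B)$ is finite-dimensional. By Proposition 2.3 this holds for every $b\in B$, and $B$ has integrals.

iii) We now have $Q\subseteq M(\widehat B)$. Put $Q_0=Q\cap\widehat B$.

Suppose that $q\in Q$ is such that all the spaces $b(q\triangleright B)$ are finite-dimensional. For $f\in B'$, the product $f(b\,\cdot\,)q$ depends only on the restriction of $f$ to $b(q\triangleright B)$. So we can replace $f$ by an element of $Q$, and also by an element of $\widehat B$. Therefore
$$f(b\,\cdot\,)\,q\in Q_0\qquad(f\in B',\ b\in B).\tag{2.4}$$
With $q=q_0$ and $f=\varepsilon$ we find $Q_0\ne0$. By (0.1), formula (2.4) applies to every $q\in Q_0$. It shows that $Q_0$ is a left ideal of $\widehat B$.

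For $q\in Q_0$ and $d\in\widehat B$, pairing the second leg of $\Delta(q)(1\otimes d)$ with $b\in B$ gives $q(\,\cdot\,(d\triangleright b))$, which lies in $Q_0$. By Lemma 1.1 we get $Q_0=\widehat B$, that is, $\widehat B\subseteq Q$.

iv) Choose $k_1\in\widehat H$ with $\bar k_1\in\widehat B$ and $k_1(1)=1$. Given $k\in\widehat H$, write
$$(1\otimes k)\Delta(k_1)=\sum l_j\otimes l_j',$$
so that $S(k)=\sum l_jS(l_j')$. By (2.3),
$$\sum l_j'(b)\,\bar l_j=\bar k_1(\,\cdot\,(b\triangleleft\bar k))\in\widehat B\qquad(b\in B).$$
Hence $\sum\bar l_j\otimes\bar l_j'\in\widehat B\otimes Q$. As restriction commutes with the antipode, we get $\overline{S(k)}\in\widehat BQ\subseteq\widehat B$. So $Q\subseteq\widehat B$. $\square$

**2.5 Theorem** In an extension $B\to H\to A$ of regular multiplier Hopf algebras, $H$ has integrals if and only if $A$ and $B$ have integrals.

**Proof**: By Propositions 2.1 and 2.4, we only have to find an integral on $A$ when $H$ has integrals.

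Since $Q=\widehat B$, there is a unique linear map $E_0:H\to B$ with
$$\psi_H(hb)=\psi_B(E_0(h)b)\qquad(h\in H,\ b\in B).$$
It is surjective and right $B$-linear. So $\varepsilon E_0$ is non-zero and vanishes on $HB^+$. By (E1), $\varepsilon E_0=\psi\circ\pi$ for a non-zero $\psi\in A'$.

Take $h\in H$ and $a\in A$, and write $\rho(h)(1\otimes a)=\sum h_i\otimes a_i$. As $\rho(b)=b\otimes1$, we have
$$\sum\psi_H(h_ib)a_i=(\psi_H\otimes\iota)(\rho(hb)(1\otimes a))=\psi_H(hb)a$$
for all $b\in B$. Faithfulness of $\psi_B$ gives $\sum E_0(h_i)\otimes a_i=E_0(h)\otimes a$. Applying $\varepsilon$ to the first leg, we get
$$(\psi\otimes\iota)(\Delta(\pi(h))(1\otimes a))=\psi(\pi(h))\,a.$$
So $\psi$ is a right integral on $A$. $\square$

In particular, by Proposition 1.3, a bicrossproduct has integrals only if both components do. This is the converse of Theorem 3.3 in [De-VD-W1].

*The modular data*

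Recall that the scaling constant, the modular automorphisms and the modular element are determined by
$$\psi\circ S^2=\tau\psi,\qquad\varphi(xy)=\varphi(y\sigma(x)),\qquad\psi(xy)=\psi(y\sigma'(x)),\qquad(\iota\otimes\psi)\Delta(x)=\psi(x)\delta^{-1}.$$
For bicrossproducts, the next result is contained in Propositions 2.3, 2.5 and 2.6 of [De-VD-W2].

**2.6 Proposition** In every extension of algebraic quantum groups,
$$\tau_H=\tau_A\tau_B,\qquad\sigma_H|_B=\sigma_B,\qquad\sigma_H'|_B=\sigma_B',\qquad\pi(\delta_H)=\delta_A.$$

**Proof**: We use Proposition 2.1. The first formula follows from $E\circ S^2=\tau_A\,S^2\circ E$. Next,
$$\psi_H(bh)=\psi_B(bE(h))=\psi_B(E(h)\sigma_B'(b))=\psi_H(h\sigma_B'(b)).$$
This is the third formula. The second is obtained in the same way from $F$.

Finally, coassociativity gives $(\iota\otimes E)(\lambda(h)(a\otimes1))=\delta_A^{-1}a\otimes E(h)$. Applying $\iota\otimes\psi_B$, we get $\psi_H(h)\pi(\delta_H^{-1})a=\psi_H(h)\delta_A^{-1}a$. $\square$

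## 3. The dual of an extension

Let $B\to H\to A$ be an extension of algebraic quantum groups. We use the letters $c$, $k$ and $d$ for elements of $\widehat A$, $\widehat H$ and $\widehat B$ respectively. The transposed maps are
$$\widehat\pi(c)=c\circ\pi,\qquad r(k)=\bar k.$$

**3.1 Proposition** The map $r:\widehat H\to\widehat B$ is a surjective morphism. The map $\widehat\pi:\widehat A\to M(\widehat H)$ is an injective morphism, and its extension to $M(\widehat A)$ is still given by composition with $\pi$.

**Proof**: By Proposition 2.4, $r$ is a homomorphism onto $\widehat B$. Formula (2.3) with $x,y\in B$ says that
$$(r\otimes r)((1\otimes k)\Delta(k_0))=(1\otimes r(k))\Delta(r(k_0)).$$
So $r$ is a morphism.

The map $\widehat\pi$ is an injective homomorphism into the algebra of reduced functionals, and it commutes with the antipodes. From $(1\otimes A)\rho(H)=H\otimes A$ we get $\widehat\pi(\widehat A)\triangleright H=H$.

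By (0.1), the bijection $\mathcal F:H\to\widehat H$ given by $\mathcal F(h)=\varphi_H(S^{-1}(h)\,\cdot\,)$ satisfies $\omega\mathcal F(h)=\mathcal F(\omega\triangleright h)$ for reduced $\omega$. Hence $\widehat\pi(\widehat A)\widehat H=\widehat H$. The antipode gives $\widehat H\widehat\pi(\widehat A)=\widehat H$.

Let $f\in M(\widehat A)$. Evaluating $\widehat\pi(f)\widehat\pi(c)=\widehat\pi(fc)$ at $h$, we see that $\widehat\pi(f)$ and $f\pi$ agree on $\widehat\pi(c)\triangleright h$. These elements span $H$, so $\widehat\pi(f)=f\pi$.

The same argument applies to $\pi\otimes\pi$. Therefore $(\widehat\pi\otimes\widehat\pi)\Delta(c)$ and $\Delta(\widehat\pi(c))$ are both the functional $x\otimes y\mapsto c(\pi(xy))$. $\square$

From now on we write $M(\widehat A)\subseteq M(\widehat H)$. We come to the main result of this section. In the proof, each exactness condition for the dual is derived from the other condition for $H$.

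**3.2 Theorem** The sequence $\widehat A\to\widehat H\to\widehat B$ is an extension of algebraic quantum groups. Under biduality, its dual is the original extension.

**Proof**: Put $\widehat\lambda=(r\otimes\iota)\Delta$. For $\omega\in M(\widehat H)$, the multiplier $\widehat\lambda(\omega)$ of $\widehat B\otimes\widehat H$ is a functional on $B\otimes H$. We first show that
$$\widehat\lambda(\omega)(b\otimes h)=\omega(bh).\tag{3.1}$$
By (D2),
$$(\Delta(\omega)(k\otimes k'))(x\otimes h)=\omega((k\triangleright x)(k'\triangleright h))$$
for $x,h\in H$. As with (2.3), a local unit shows that this also holds for $x=b\in B$. The left side is then
$$(\widehat\lambda(\omega)(\bar k\otimes k'))(b\otimes h)=\widehat\lambda(\omega)\big((\bar k\triangleright b)\otimes(k'\triangleright h)\big).$$
The elements $(\bar k\triangleright b)\otimes(k'\triangleright h)$ span $B\otimes H$, and (3.1) follows.

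*Condition (E2).* By (3.1), we have $\omega\in L_r$ if and only if $\omega(bh)=\varepsilon(b)\omega(h)$ for all $b$ and $h$. By (E1) for $H$, this means that $\omega=f\pi$ for some $f\in A'$. In that case
$$f\triangleright\pi(h)=\pi(\omega\triangleright h)\in A,\qquad\pi(h)\triangleleft f=\pi(h\triangleleft\omega)\in A.$$
So $f\in M(\widehat A)$ by (D2). Together with Proposition 3.1, this gives $L_r=M(\widehat A)$.

*Condition (E1).* By (2.2) we have $\widehat A^+\widehat H\subseteq\ker r$. Let $\xi$ be a functional on $\widehat H$ that vanishes on $\widehat A^+\widehat H$, and let $k\in\ker r$. We must show that $\xi(k)=0$.

Given $l\in\widehat H$, choose $u\in\widehat A$ with $ul=l$. Then $cl-\varepsilon(c)l=(cu-\varepsilon(c)u)l$ lies in $\widehat A^+\widehat H$. So $\xi(cl)=\varepsilon(c)\xi(l)$ for all $c$ and $l$.

Choose $k_0\in\widehat H$ with $kk_0=k$, and let $m\in M(H)$ represent $\xi(\,\cdot\,k_0)$. Then
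$$(c\otimes l)\lambda(m)=\xi(clk_0)=\varepsilon(c)\,l(m)$$
for all $c$ and $l$. So $m\in L_\pi$, and $m\in M(B)$ by (E2) for $H$. It follows that $\xi(k)=k(m)=\bar k(m)=0$.

*Biduality.* The transpose of $r$ sends $b$ to the functional $k\mapsto k(b)$, that is, to $b\in M(H)$. The restriction of $h\in H$ to $\widehat A$ is $c\mapsto c(\pi(h))$, that is, $\pi(h)$. $\square$

By a *closed quantum subgroup* of an algebraic quantum group $H$ we mean a surjective morphism from $H$ onto an algebraic quantum group. We identify two of them if they have the same kernel, and we order them by reverse inclusion of the kernels.

**3.3 Corollary** There is an order reversing bijection between the normal closed quantum subgroups of $H$ and those of $\widehat H$. It sends $\pi$ to the subgroup whose kernel is the annihilator of $L_\pi$.

**Proof**: By Theorems 1.5 and 2.5, normal closed quantum subgroups of $H$ correspond to extensions of algebraic quantum groups with middle term $H$. Theorem 3.2 gives the bijection, and $\ker r$ is the annihilator of $M(B)=L_\pi$. If $\ker\pi_1\subseteq\ker\pi_2$, then $L_{\pi_1}\subseteq L_{\pi_2}$, and so $\ker r_2\subseteq\ker r_1$. $\square$

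*The $^*$-algebra case*

Suppose that the three algebras are multiplier Hopf $^*$-algebras and that both morphisms preserve the involution. The involution on a dual is given by $\omega^*(x)=\overline{\omega(S(x)^*)}$, where the bar now denotes complex conjugation. Hence $\widehat\pi$ and $r$ preserve the involution as well.

## 4. Examples and special cases

*Cleft extensions and cocycle bicrossproducts*

We keep the notations of Section 3 and put $\widehat\rho=(\iota\otimes r)\Delta$. The following is the algebraic form of a definition in [V-V1].

**4.1 Definition** A *cleaving* is an invertible element $X\in M(\widehat A\otimes H)$ such that
$$(\iota\otimes\lambda)X=(W_A)_{12}X_{13}.$$
The extension is *cleft* if it has a cleaving. A *dual cleaving* is an invertible element $Y\in M(\widehat H\otimes B)$ such that
$$(\widehat\rho\otimes\iota)Y=Y_{13}(W_B)_{23}.$$
For $a\in A$ and $d\in\widehat B$ we put $\gamma(a)=(a\otimes\iota)X\in M(H)$ and $\widehat\gamma(d)=(\iota\otimes d)Y\in M(\widehat H)$.

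For Hopf algebras, a cleaving amounts to a convolution invertible comodule map $\gamma:A\to H$. The cleft extensions are then the cocycle bicrossproducts of [An-D] and [M].

Reverse all products and coproducts in the dual extension. Then $Y$, with its legs flipped, becomes a cleaving. The antipodes identify the reversed extension with the dual extension. So the dual extension is cleft whenever a dual cleaving exists.

**4.2 Theorem** Let $X$ be a cleaving. Then $Y=X^{-1}W_H$ is a dual cleaving. The maps
$$a\otimes b\mapsto\gamma(a)b,\qquad c\otimes d\mapsto c\,\widehat\gamma(d)$$
are bijections from $A\otimes B$ to $H$ and from $\widehat A\otimes\widehat B$ to $\widehat H$, and
$$\langle\gamma(a)b,\;c\,\widehat\gamma(d)\rangle=\langle a,c\rangle\langle b,d\rangle.$$

**Proof**: i) We have $(\iota\otimes\pi)W_H=W_A$, as both are the functional $h\otimes c\mapsto c(\pi(h))$. Similarly $(r\otimes\iota)W_H=W_B$. By (D3),
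$$(\iota\otimes\lambda)W_H=(W_A)_{12}(W_H)_{13},\qquad(\widehat\rho\otimes\iota)W_H=(W_H)_{13}(W_B)_{23}.$$
The first formula gives $(\iota\otimes\lambda)Y=Y_{13}$. By Lemma 1.4.iii and $E(H)=B$, both $Y$ and $Y^{-1}$ belong to $M(\widehat H\otimes B)$. Since $(\widehat\rho\otimes\iota)X=X_{13}$, the second formula shows that $Y$ is a dual cleaving.

ii) Let $\widehat A\otimes H$ act on $A\otimes H$ by $(c\otimes x)\cdot(a\otimes h)=(c\triangleright a)\otimes xh$. This action is unital. So it extends to multipliers, and $X$ acts bijectively. The definition of a cleaving gives
$$(c\otimes\iota)\lambda(\gamma(a))=(a\otimes\iota)((c\otimes1)X)=\gamma(a\triangleleft c).\tag{4.1}$$
It follows that
$$X\cdot(a\otimes h)=\lambda(\gamma(a))(1\otimes h),\tag{4.2}$$
because applying $c\otimes\iota$ to either side yields $\gamma(a\triangleleft c)h$.

Define $\kappa:A\otimes H\to H$ by $\kappa(a\otimes h)=(\psi_A\otimes\iota)((S(a)\otimes1)\lambda(h))$. It is surjective, as $(A\otimes1)\lambda(H)=A\otimes H$. For $x\in H$ we have
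$$\kappa(\lambda(x)(a\otimes h))=\psi_A\big(S(a)\,\pi(S(x_{(1)})x_{(2)}h_{(1)})\big)\,x_{(3)}h_{(2)}=x\,\kappa(a\otimes h).$$
Multiplying on the left by elements of $H$, we see that the outer equality also holds for $x\in M(H)$.

Suppose that $m\in M(H)$ and $\lambda(m)(1\otimes h)\in A\otimes H$. Given $y\in H$, choose a right unit $e\in A$ for the first leg of this element, such that $S(e)$ is also a left unit for the first leg of $\lambda(h)(1\otimes y)$. Then
$$\kappa(\lambda(m)(1\otimes h))\,y=m\,\kappa(e\otimes h)\,y=mE(h)y.$$
With (4.2) we obtain $\gamma(a)E(h)=\kappa(X\cdot(a\otimes h))$. Hence $\gamma(A)B=H$.

Moreover, for $x\in H$,
$$\lambda(\gamma(a)b)(1\otimes x)=X\cdot(a\otimes bx).\tag{4.3}$$
This shows that $a\otimes b\mapsto\gamma(a)b$ is injective. So the first map is bijective. Applying this result to the reversed dual extension, we find that the second map is bijective too.

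iii) The map $\pi\otimes\iota:H\otimes H\to A\otimes H$ intertwines the unital actions of $\widehat A\otimes H$, hence also the actions of $X$. Take $h=\gamma(a)b$. From (4.3), (D3) and $W_H=XY$ we get
$$X\cdot(a\otimes bx)=(\pi\otimes\iota)(W_H\cdot(h\otimes x))=X\cdot(\pi\otimes\iota)(Y\cdot(h\otimes x)).$$
Cancel $X$ and apply $\varepsilon\otimes\iota$. This gives $(h\otimes\iota)Y=\varepsilon(a)b$, and so
$$\langle\gamma(a)b,\widehat\gamma(d)\rangle=\varepsilon(a)\langle b,d\rangle.$$
Finally, by (D2) and (4.1),
$$\langle\gamma(a)b,c\,\widehat\gamma(d)\rangle=\langle\gamma(a\triangleleft c)b,\widehat\gamma(d)\rangle=\langle a,c\rangle\langle b,d\rangle.\qquad\square$$

**4.3 Remark** The usual data of a cocycle bicrossproduct are encoded by
$$X^{-1}(1\otimes b)X,\qquad\mathcal U=(\Delta\otimes\iota)(X)^{-1}X_{13}X_{23},$$
$$Y(c\otimes1)Y^{-1},\qquad\mathcal V=Y_{12}Y_{13}\,(\iota\otimes\Delta)(Y)^{-1}.$$
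By Definition 4.1 and (D3), these elements are coinvariant in the leg that belongs to $H$, respectively $\widehat H$. So, by Lemma 1.4.iii, the two elements on the left lie in $M(\widehat A\otimes B)$, while $\mathcal U\in M(\widehat A\otimes\widehat A\otimes B)$ and $\mathcal V\in M(\widehat A\otimes B\otimes B)$.

The first row is the weak action and the cocycle, which describe the product of $H$. The second row describes the product of $\widehat H$, that is, the coproduct of $H$. Duality interchanges the two rows. We have $\mathcal U=1$ exactly when $\gamma$ is multiplicative, and $\mathcal V=1$ exactly when $\widehat\gamma$ is.

**4.4 Example** Let $H=AB$ be a bicrossproduct of algebraic quantum groups. Then $A\subseteq M(H)$ and $\lambda$ restricts to $\Delta_A$. So $X=W_A$ is a cleaving, with $\gamma(a)=a$.

Theorem 4.2 identifies $\widehat H$ with $\widehat A\otimes\widehat B$ through the tensor product pairing, and gives $\widehat\gamma(d)=\varepsilon\otimes d$. This map is multiplicative, because $(\iota\otimes\varepsilon)\Gamma(a)=\varepsilon(a)1$. Hence both cocycles are trivial, for $H$ as well as for $\widehat H$. We recover the identification in Theorem 3.7 of [De-VD-W2].

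*Extensions that are not cleft*

**4.5 Example** Let $H$ be the Hopf algebra of polynomial functions on $SL_2(\mathbb C)$, with its integral given by the Haar measure of $SU(2)$. Let $\pi$ be restriction to the center $\{\pm1\}$. By Theorem 1.5 we get an extension, in which $B$ consists of the even functions.

Here $\widehat A\cong\mathbb C^2$, and a cleaving is a pair of invertible elements of $H$, one even and one odd. But the invertible elements of $H$ are constant. So the extension is not cleft. By Theorems 3.2 and 4.2, neither is its dual.

The tensor product of this extension with any other extension of algebraic quantum groups is again not cleft. Indeed, the counits of the second factor would turn a cleaving of the product into a cleaving of the first factor. In this way we get examples in which neither $H$ nor $\widehat H$ has an identity.

*The conditions (E1) and (E2) are both needed*

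**4.6 Example** i) Let $H$ be the algebra of finitely supported functions on $\mathbb Z$, let $A=\mathbb C$ and let $\pi=\varepsilon$. Let $B=\mathbb C[t]\subseteq M(H)$ be the algebra of polynomial functions. Then (E1) holds and $H$ has integrals. But $B$ has none, since every polynomial is of the form $f(t+1)-f(t)$.

ii) Take $H$ as in Example 4.5, let $\pi$ be restriction to the upper triangular subgroup, and let $B=\mathbb C$. Condition (E2) holds, because regular functions on the projective line are constant. But $A$ has no integral, by the argument in i) applied to translations by the unipotent subgroup.

So Theorem 2.5 fails if either condition is left out.

*Positivity*

By Proposition 2.12 of [De-VD-W2], a bicrossproduct has positive integrals if its components do. This does not generalize.

**4.7 Example** Let $H$ be the algebra of functions on $\mathbb Z/4\mathbb Z$, with the involution $f^*(n)=\overline{f(-n)}$. Let $\pi$ be restriction to $\{0,2\}$. The involutions induced on $A$ and $B$ are the usual ones, so their integrals are positive. For $f=\delta_1\pm\delta_3$, however, $\sum_n(f^*f)(n)=\pm2$. So $H$ has no positive integral.

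## 5. Conclusions and further research

Both the existence of integrals and the duality theorem for bicrossproducts are consequences of exactness alone. A cleaving is only needed to write the pairing as a tensor product pairing, and the cocycles never have to be trivial.

Two questions are not settled here. First, in Theorem 1.5 the algebra $B$ is not given in advance, and we assume that $A$ has integrals. Example 4.6.ii shows that this assumption cannot simply be dropped. One can ask whether, for a general algebraic quantum group $H$, it can be replaced by invariance of $\ker\pi$ under the adjoint coactions. Secondly, Lemma 2.2 uses that $\mathbb C$ is uncountable, and we have not considered other ground fields.

## References

**[An-C]** N. Andruskiewitsch & J. Cuadra: *On the structure of (co-Frobenius) Hopf algebras*. J. Noncommut. Geom. **7** (2013), 83–104. arXiv:1011.3457.

**[An-D]** N. Andruskiewitsch & J. Devoto: *Extensions of Hopf algebras*. Algebra i Analiz **7** (1995), 22–61.

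**[B-\*]** M. Beattie, S. Dăscălescu, L. Grünenfelder & C. Năstăsescu: *Finiteness conditions, co-Frobenius Hopf algebras and quantum groups*. J. Algebra **200** (1998), 312–333.

**[De-VD-W1]** L. Delvaux, A. Van Daele & S.H. Wang: *Bicrossproducts of multiplier Hopf algebras*. J. Algebra **343** (2011), 11–36.

**[De-VD-W2]** L. Delvaux, A. Van Daele & S.H. Wang: *Bicrossproducts of algebraic quantum groups*. arXiv:1202.0746.

**[F]** H. Flanders: *On spaces of linear transformations with bounded rank*. J. London Math. Soc. **37** (1962), 10–16.

**[K]** J. Kustermans: *Examining the dual of an algebraic quantum group*. arXiv:funct-an/9704004.

**[M]** S. Majid: *Foundations of quantum group theory*. Cambridge University Press (1995).

**[R]** D.E. Radford: *The trace function and Hopf algebras*. J. Algebra **163** (1994), 583–622.

**[S]** J.B. Sullivan: *The uniqueness of integrals for Hopf algebras and some existence theorems of integrals for commutative Hopf algebras*. J. Algebra **19** (1971), 426–440.

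**[V-V1]** S. Vaes & L. Vainerman: *Extensions of locally compact quantum groups and the bicrossed product construction*. Adv. Math. **175** (2003), 1–101.

**[V-V2]** S. Vaes & L. Vainerman: *On low-dimensional locally compact quantum groups*. In: Locally Compact Quantum Groups and Groupoids, de Gruyter (2003), 127–187. arXiv:math/0207271.

**[VD1]** A. Van Daele: *Multiplier Hopf algebras*. Trans. Amer. Math. Soc. **342** (1994), 917–932.

**[VD2]** A. Van Daele: *An algebraic framework for group duality*. Adv. Math. **140** (1998), 323–366.

**[VD3]** A. Van Daele: *The Haar measure on finite quantum groups*. Proc. Amer. Math. Soc. **125** (1997), 3489–3500.

**[VD4]** A. Van Daele: *Algebraic quantum groups and duality I*. arXiv:2304.13448.
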